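# Approximating the whole Pareto front by model predictive control, without dissipativity or terminal conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a receding-horizon controller for nonlinear systems with several costs. Its closed loop comes within O(1/N) of any prescribed point of the Pareto front of long-run mean costs, where N is the prediction horizon. It uses no terminal conditions and assumes no dissipativity. The optimal regime need not be a steady state or a periodic orbit. The rate 1/N is optimal, and we determine the exact worst-case loss of every log-concave weighting of the horizon. For fixed cost weights, which includes ordinary economic MPC, an equicontinuity condition gives loss o(1/N), transient near-optimality and practical stability. For recursive feasibility and loss O(1/N), local controllability near the optimal regime suffices.

## 1. Introduction

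Model predictive control (MPC) solves a finite-horizon problem at each step and applies the first input. The basic question is whether the closed loop is nearly optimal on the infinite horizon. For several objectives, Eichfelder, Grüne, Krügel and Schießl [1] pose this as an open problem.

### Best previous results

*Several objectives.* The results of [1, 2] bound the closed-loop costs in terms of the first finite-horizon plan. The schemes of [1] need terminal conditions and strict dissipativity of one cost. They converge to that cost's optimal steady state, so their long-run mean cost does not depend on the user's preferences. Pareto optimality is known for the limit of a learning scheme for repeated convex tasks [3].

*One objective, no terminal conditions.* Near-optimal mean and transient performance are known under turnpike or strict dissipativity assumptions at a steady state [4, 5]. For periodic optimal operation, standard MPC can fail for arbitrarily long horizons [6]. Multi-step schemes [6] and discounted costs [7, 8] restore near-optimal mean performance, assuming strict dissipativity at a periodic orbit and controllability. Under such assumptions the linearly discounted (Cesàro) value functions converge [9]. A transient bound for periodic operation was obtained recently, with terminal conditions [10].

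*General regimes.* These have been treated with terminal ingredients built from the optimal regime [11], or from a given policy against which performance is measured [12].

*Finite Markov decision processes.* Anchored value iteration has policy error O(1/N) [13]. Vector costs can be handled by adapting scalarization weights [14, 15], following Blackwell's approachability.

### What is new

- **Theorem 1** gives the optimality result asked for in [1], for a new controller and for the entire front of mean costs. Section 7 shows that the closed loops of [1] are in general dominated.
- **Theorem 2** gives exact worst-case losses. In particular, the linear discount of [7] misses the optimal rate by a logarithm.
- **Theorem 3** proves transient near-optimality and practical stability for arbitrary optimal regimes. It also removes periodicity and dissipativity from the Cesàro convergence theorem of [9].
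- **Theorem 4** obtains the feasibility and mean-performance conclusions of [7], with a rate, from local controllability and reachability alone.

Three ideas are borrowed. Lemma 1 is a one-sided form of the residual estimate for Halpern's iteration [16, 17, 13]. The weight update is online gradient ascent [18]. Step 1 in the proof of Theorem 3 adapts the selection argument of Davini, Fathi, Iturriaga and Zavidovique [19]. All three are proved below in the form needed.

## 2. The controller and the results

Let $X,U$ be sets and $Z\subset X\times U$ the set of admissible pairs. Let $f:Z\to X$ be the dynamics and $\ell:Z\to[0,1]^s$ the vector of stage costs. Any bounded costs can be scaled to this range.

A *trajectory* is a sequence $(x_k,u_k)\in Z$ with $x_{k+1}=f(x_k,u_k)$. Put $J_n(x_0,u)=\sum_{k<n}\ell(x_k,u_k)$. Except in Theorem 4, every state has an admissible input.

A vector $z\in[0,1]^s$ is *attainable* from $x$ if some trajectory from $x$ has $\limsup J_T/T\le z$ componentwise. The *Pareto front* consists of the minimal attainable vectors.

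The user chooses a reference point $r\in[0,1]^s$ and a nonempty compact convex set $P\subset\{p\ge0:\sum_i p_i\le1\}$. These define the preference
$$\varphi(y)=\max_{p\in P}\,p\cdot(y-r).$$
The simplex $\{p\ge 0:\sum_i p_i=1\}$ gives $\varphi(y)=\max_i(y_i-r_i)$. Other choices give weighted sums, the distance to an ideal point, or penalties for constraints on mean costs.

**Controller.** Fix $N\ge2$, $p_0\in P$ and nonincreasing step sizes $\eta_t>0$. Put
$$w_k=\frac{(N-k)(N-k+1)}{N(N+1)},\qquad 0\le k\le N. \tag{1}$$
At time $t$:

1. Minimize $\sum_{k<N}w_k\,p_t\cdot\ell(\hat x_k,\hat u_k)$ over all $N$-step trajectories (*plans*) with $\hat x_0=x_t$.
2. Apply $u_t=\hat u_0$.
3. Let $p_{t+1}$ be the Euclidean projection of $p_t+\eta_t(\ell(x_t,u_t)-r)$ onto $P$.

We assume the minimum is attained; ties may be broken arbitrarily. For $p_t\neq0$ the plan is weakly efficient for the time-weighted vector cost, so step 3 plays the role of the selection rules in [1].

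### 2.1 Several objectives

Let $V_n^p(x)=\inf_u p\cdot J_n(x,u)$, and consider the condition

**(A1)** $V_n^p(x)-V_n^p(y)\le D$ for all $n$, all $x,y\in X$ and all $p\in P$.

It holds with $D=M$ if every state can be steered to every other in at most $M$ steps. It also holds if $Z=X\times U$, $X$ is a bounded metric space, $f(\cdot,u)$ is a uniform contraction and $\ell(\cdot,u)$ is uniformly Lipschitz.

Let $Y_T=\frac1T\sum_{t<T}\ell(x_t,u_t)$ be the closed-loop mean cost, and put
$$R_T=\frac1T\Big(N+\frac1{\eta_{T-1}}+sN\sum_{t<T}\eta_t\Big).$$

**Theorem 1.** The following hold for every initial state.

(a) Under (A1), for every $T\ge1$,
$$\varphi(Y_T)\le\inf_{x,u}\varphi\big(J_T(x,u)/T\big)+\frac{4D}{N+1}+\frac DT+R_T .$$

(b) Under (A1), every control $u'$ that steers $x_t$ to $x_{t+K}$ in $K$ steps satisfies
$$p_t\cdot\Big(\sum_{k=t}^{t+K-1}\ell(x_k,u_k)-J_K(x_t,u')\Big)\le\frac{8DK}{N+1}+sN\eta_tK^2 .$$

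(c) Without (A1), suppose that from every state some trajectory of length between $1$ and $m$ has mean cost at most $z$. Then
$$\varphi(Y_T)\le\varphi(z)+\frac{4m}{N+1}+R_T.$$

(d) Without (A1), let $X$ be compact metric, $Z=X\times U$, and $f,\ell$ continuous in $x$. Let $z$ be attainable from every state, and choose the step sizes so that $R_T\to0$. Then for every $\varepsilon>0$ and all large $N$, $\limsup_T\varphi(Y_T)\le\varphi(z)+\varepsilon$.

The choice $\eta_t=(sN(t+1))^{-1/2}$ gives $R_T\le4\sqrt{sN/T}$ for $T\ge N$. The choice $\eta_t=1/(sN^3\sqrt{t+1})$ also gives $R_T\to0$, and makes the last term in (b) at most $K^2/N^2$ for all $t$.

Let $P$ be the simplex and take either choice. For **any** point $z$ of the Pareto front, (a) with $r=z$ gives
$$\limsup_{T\to\infty}\,(Y_T)_i\le z_i+\frac{4D}{N+1}\qquad(i=1,\dots,s).$$
The front need not be known, since (a) holds for every $r$. By (b), no segment of the closed loop can be replaced by one that improves all costs by more than the stated error.

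### 2.2 Sharpness

In the remaining results the cost is scalar. This covers $P=\{p\}$, where the controller is a static state feedback. We write $\ell$ for the bounded scalar cost, $S_n=\sum_{k<n}\ell(x_k,u_k)$ and $V_n=\inf S_n$.

Under (A1), the optimal mean cost $g=\lim V_n(x)/n$ exists and does not depend on $x$ (Lemma 2). The *loss* of a closed loop is $\limsup S_T/T-g$.

A *taper* is a sequence $1=w_0\ge\dots\ge w_{N-1}>w_N=0$. It is *log-concave* if $\beta_k=w_{k+1}/w_k$ is nonincreasing. Put
$$I(w)=\sum_{k<N}\frac{(w_k-w_{k+1})^2}{w_k}.$$

**Theorem 2.** Consider all systems satisfying (A1) with constant $D>0$.

(a) The supremum of the loss of MPC with taper $w$ is at least $D\,I(w)$. It equals $D\,I(w)$ if $w$ is log-concave.

(b) Consider any deterministic controller, with arbitrary memory, that can evaluate $\ell$ only along $N$-step trajectories from states it has visited. It cannot guarantee a loss below $D/(N+1)$.

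In particular:

| Taper | Worst-case loss |
|---|---|
| constant (standard MPC) | $D$ |
| linear, as in [7] | $\frac DN\left(1+\frac12+\dots+\frac1N\right)$ |
| quadratic, as in (1) | at most $4D/(N+1)$ |

### 2.3 Transients and stability

For Theorems 3 and 4, let $X,U$ be compact metric spaces, $Z$ closed, and $f,\ell$ continuous. We use the taper (1).

A probability measure $\nu$ on $Z$ is *stationary* if $x$ and $f(x,u)$ have the same distribution under $\nu$. It is *optimal* if it minimizes $\int\ell\,d\nu$ among stationary measures. We subtract a constant from $\ell$ so that this minimum is $0$. Under (A1) this means $g=0$ (Section 5).

Let $\mathcal M$ be the closure of the union of the supports of the $X$-marginals of the optimal measures. This set describes the optimal regime, and the controller does not need to know it. Put
$$W_N(x)=\min_u\sum_{k<N}w_k\,\ell(x_k,u_k),\qquad C_K=\frac{S_1+\dots+S_K}{K}.$$
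Thus $C_K$ is the Cesàro cost of [9, 10].

**(A2)** For every $y\in\mathcal M$, $W_N(x)-W_N(y)\to0$ as $(x,N)\to(y,\infty)$.

This property holds at every $y\in X$ for the contracting systems above. It also holds at every $y$ for $x^+=u$, $U=X$, $Z=X\times X$, with any continuous cost. Both (A1) and (A2) follow from the assumptions of [9]; see the end of Section 5.

**Theorem 3.** Assume (A1) and (A2). There are a bounded function $h$ and a sequence $\delta(n)\to0$ such that the following hold, uniformly in the initial state.

(a) Both $W_N$ and $\min_uC_N$ converge uniformly to $h$.

(b) The function $c(x,u)=\ell(x,u)+h(f(x,u))-h(x)$ is nonnegative, so every trajectory has $S_K+h(x_K)\ge h(x_0)$. The closed loop satisfies
$$S_K+h(x_K)\le h(x_0)+\delta(N)(1+K/N)\qquad\text{for all }K.$$
In particular, its loss is $o(1/N)$.

(c) The closed loop satisfies
$$C_K\le\min_uC_K(x_0,u)+\delta(K)+\delta(N)(K/N+N/K).$$

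(d) Suppose the property in (A2) holds at every $y\in X$. Let $\mathcal A$ be the set of states on two-sided infinite trajectories with $c\equiv0$. Then $\mathcal A$ is practically asymptotically stable. That is, for every $\varepsilon>0$ there are $n,N_0$ and $\rho>0$ such that, for $N\ge N_0$, the closed loop has $\operatorname{dist}(x_t,\mathcal A)<\varepsilon$ for all $t\ge n$, and for all $t\ge0$ if $\operatorname{dist}(x_0,\mathcal A)\le\rho$.

These statements remain true if the plans are optimal only up to a uniform error $o(1/N)$.

Part (b) is the analogue of the transient bound of [5]. In (c), the competitors have no endpoint restriction.

### 2.4 A local theorem

We now drop (A1), and allow states that have no admissible input. We assume that some infinite trajectory exists.

**(A3)** Every $y\in\mathcal M$ has an open neighbourhood in which each state can be steered to each other state in a bounded number of steps. The connecting trajectory may leave the neighbourhood.

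**Theorem 4.** Assume (A3). No infinite trajectory has $\liminf S_T/T<0$. For every $M$ there are $C$ and $N_0$ with the following property. If $N\ge N_0$ and $x_0$ can be steered to $\mathcal M$ in at most $M$ steps, then the MPC problem is feasible at all times and
$$\limsup_{T\to\infty} S_T/T\le C/N .$$
If (A2) also holds, the bound improves to $o(1/N)$.

## 3. The basic estimate

Fix a bounded scalar cost and a taper. Let $(\mathcal Tv)(x)=\inf_u[\ell(x,u)+v(f(x,u))]$, and define
$$v_N=0,\qquad v_k=\mathcal T(\beta_kv_{k+1}).$$
Then $v_k$ is the optimal value for the weights $w_k/w_k,\dots,w_{N-1}/w_k$. Summation by parts gives
$$\sum_{k<N}w_k\,\ell(x_k,u_k)=\sum_{n=1}^N(w_{n-1}-w_n)S_n. \tag{2}$$
So every tapered cost is a convex combination of partial sums.

Put $E=v_0-\beta_0v_1$ and $x^+=f(x,u)$. The identity $v_0=\mathcal T(\beta_0v_1)$ gives
$$\ell(x,u)+v_0(x^+)-v_0(x)\ge E(x^+)\qquad\text{for all }(x,u)\in Z. \tag{3}$$
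If $u$ is the first input of a plan that is optimal up to an error $\theta$, then
$$\ell(x,u)+v_0(x^+)-v_0(x)\le E(x^+)+\theta. \tag{4}$$

**Lemma 1.** Let $w$ be log-concave. If $v_k\le D$ for all $k<N$, then $E\le D\,I(w)$. If $v_k\ge-D$ for all $k<N$, then $E\ge-D\,I(w)$.

*Proof.* Put $\beta_{-1}=1$ and $e_k=\sup(\beta_{k-1}v_k-\beta_kv_{k+1})$. Since $\mathcal Tv-\mathcal Tv'\le\sup(v-v')$, we have $v_k-v_{k+1}\le e_{k+1}$ for $k\le N-2$. Also
$$\beta_{k-1}v_k-\beta_kv_{k+1}=(\beta_{k-1}-\beta_k)v_k+\beta_k(v_k-v_{k+1}).$$
Hence $e_k\le(\beta_{k-1}-\beta_k)D+\beta_ke_{k+1}$, where the last term is absent for $k=N-1$. Multiplying by $w_k$ and summing,
$$e_0\le D\sum_{k<N}w_k(\beta_{k-1}-\beta_k)=D\sum_{k<N}(w_k-w_{k+1})(1-\beta_k)=D\,I(w).$$
The lower bound follows in the same way with infima. ∎

For the taper (1), $\beta_k=(N-k-1)/(N-k+1)$ is decreasing. Moreover $v_k=W_{N-k}$, with $W_0=0$, and
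$$I(w)=\frac4{N(N+1)}\sum_{n=1}^N\frac n{n+1}\le\frac4{N+1}.$$

**Lemma 2.** Under (A1) there is $g$ with $|V_n-ng|\le D$ for all $n$. After subtracting $g$ from $\ell$, every trajectory has $S_n\ge-D$, and $|v_k|\le D$ for every taper and every $k$.

*Proof.* The sequence $\overline V_n=\sup V_n$ is subadditive, $\underline V_n=\inf V_n$ is superadditive, and they differ by at most $D$. Fekete's lemma gives $g$ with $\underline V_n\le ng\le\overline V_n$. Normalize $g=0$. Then $S_n\ge-D$, and (2) gives $v_k\ge-D$.

Fix $\varepsilon>0$. Choose a large $n$ with $\overline V_n$ close to $\liminf_j\overline V_j$, so that $\overline V_n\le\overline V_{n-j}+\varepsilon$ for all $j\le N$. An $\varepsilon$-optimal trajectory for $V_n(x)$ then satisfies
$$S_j\le\overline V_n+\varepsilon-\underline V_{n-j}\le D+2\varepsilon\qquad(j\le N).$$
By (2), $v_k\le D+2\varepsilon$. ∎

## 4. Proofs of Theorems 1 and 2

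**Proof of Theorem 1.** Let $W(x,p)$ be the optimal value in step 1 of the controller, and put $\bar w=\sum_k w_k=(N+2)/3$. The tapered cost vector of every plan lies in $[0,\bar w]^s$. Hence
$$0\le W\le\bar w,\qquad|W(x,p)-W(x,p')|\le\bar w\sqrt s\,|p-p'|.$$
Put $\xi_t=\ell(x_t,u_t)-r$. Then $|\xi_t|\le\sqrt s$ and $|p_{t+1}-p_t|\le\eta_t\sqrt s$.

*Parts (a) and (c).* In case (a), let $g(p)$ be the constant that Lemma 2 gives for the cost $p\cdot\ell$.

In case (c), put $g(p)=p\cdot z$ and $D=m$. Concatenating the given trajectories produces, from any state, a trajectory on which all partial sums of $p\cdot\ell-g(p)$ are at most $m$.

In both cases the functions $v_k$ for the cost $p\cdot\ell-g(p)$ are at most $D$. Let $\gamma=\sup_{p\in P}(g(p)-p\cdot r)$. By (4) and Lemma 1,
$$p_t\cdot\xi_t+W(x_{t+1},p_t)-W(x_t,p_t)\le\gamma+\frac{4D}{N+1}.$$
Summing, and using the Lipschitz bound in $p$,
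$$\sum_{t<T}p_t\cdot\xi_t\le T\Big(\gamma+\frac{4D}{N+1}\Big)+\bar w+s\bar w\sum_{t<T}\eta_t. \tag{5}$$

For $p\in P$, nonexpansiveness of the projection gives
$$2\eta_t\,(p-p_t)\cdot\xi_t\le|p_t-p|^2-|p_{t+1}-p|^2+s\eta_t^2 .$$
Divide by $2\eta_t$ and sum. Since $|p_t-p|^2\le2$ and $\eta_t$ is nonincreasing,
$$\sum_{t<T}(p-p_t)\cdot\xi_t\le\frac1{\eta_{T-1}}+\frac s2\sum_{t<T}\eta_t. \tag{6}$$

Add (5) and (6), maximize over $p$, and use $\bar w+\frac12\le N$. This gives
$$\varphi(Y_T)\le\gamma+\frac{4D}{N+1}+R_T.$$
In case (c), $\gamma=\varphi(z)$. In case (a), every trajectory has $p\cdot J_T\ge Tg(p)-D$, so $\gamma\le\varphi(J_T/T)+D/T$.

*Part (b).* The plan chosen at time $t+k$ is optimal for $p_{t+k}$. It is therefore optimal for $p_t$ up to the error $\bar w\sqrt s\,|p_{t+k}-p_t|\le s\bar wk\eta_t$. For the cost $p_t\cdot\ell-g(p_t)$, Lemmas 1 and 2 give $|E|\le4D/(N+1)$. Sum (4) along the closed loop and (3) along the competitor, and subtract. The terms $v_0$ cancel because the endpoints agree.

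*Part (d).* From each state, some finite control has mean cost strictly below $z+\frac\varepsilon2\mathbf 1$. By continuity the same control works on a neighbourhood of that state. A finite subcover gives the hypothesis of (c) for $z+\frac\varepsilon2\mathbf 1$ and some $m$. Since $\varphi(z+\frac\varepsilon2\mathbf 1)\le\varphi(z)+\frac\varepsilon2$, it suffices to take $N\ge8m/\varepsilon$. ∎

**Proof of Theorem 2.** By scaling, let $D=1$.

(a) For the upper bound, sum (4) and apply Lemmas 1 and 2.

For the lower bound, fix $0<a<I(w)$. Take the states $0,1,\dots,N$ with these moves:

- From $k<N$, *advance* to $k+1$ at cost $1-\beta_k$, or *exit* to $N$ at cost $1$.
- At $0$, one may also *wait* at cost $a$.
- From $N$, move to any state, including $N$, at cost $0$.

Then $0\le V_n\le1$, so (A1) holds and $g=0$.

A plan from $0$ that does not begin by waiting advances $j\le N-1$ times and then exits. (Advancing from $N-1$ is the same as exiting.) Its tapered cost is at least $\sum_{k<j}(w_k-w_{k+1})+w_j=1$.

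The plan that waits once and then keeps advancing costs
$$a+\sum_{k<N}w_{k+1}(1-\beta_k)=a+1-I(w)<1.$$
So every optimal plan begins by waiting. The closed loop waits forever and has loss $a$. Let $a\uparrow I(w)$.

(b) Take states $(t,b)\in\mathbb N_0\times\{0,1\}$, where $t$ increases by one at each step. The input can reset $b$ only at the times $t=j(N+1)$. The cost is $1$ if $t=j(N+1)+N$ and $b\ne\zeta_j$, and $0$ otherwise.

For every binary sequence $\zeta$ we have $0\le V_n\le1$. When the controller makes its $j$-th choice, it has seen no cost that depends on $\zeta_j$ or on later terms. Define $\zeta_j$ inductively as the opposite of that choice. The loss is $1/(N+1)$. ∎

## 5. Proof of Theorem 3

Every weak limit of empirical measures of trajectories, with lengths tending to infinity, is stationary. The functions $V_n$ and $W_n$ are lower semicontinuous, hence measurable.

Under (A1), integrating $V_{n+1}\le\ell+V_n\circ f$ against a stationary $\nu$ gives $ng-D\le n\int\ell\,d\nu$. Limits of empirical measures of $V_n$-optimal trajectories have $\int\ell\,d\nu=g$. So $g$ is the minimum over stationary measures, and $g=0$ by our normalization.

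The next lemma does not use (A1).

**Lemma 3.** For every open $O\supset\mathcal M$ and every $b\in\mathbb R$ there is $K\ge1$ such that every trajectory with $x_1,\dots,x_K\notin O$ has $S_K>b$.

*Proof.* Otherwise there are counterexamples of every length. A limit of their empirical measures is optimal and gives no mass to $O$. This contradicts the definition of $\mathcal M$. ∎

Below, $o(1)$ is uniform over states and trajectories. Finite trajectories are extended arbitrarily when needed, and $c_k=c(x_k,u_k)$.

**Step 1: a lower bound for the Cesàro cost.** Take any sequence of horizons tending to infinity. By $|W_N|\le D$, (A2) and the Arzelà–Ascoli argument, it has a subsequence $N_j$ along which $W_{N_j}$ converges uniformly on $\mathcal M$. Define $h=\limsup_jW_{N_j}$ on $X$. Then $|h|\le D$, and:

- $c\ge0$, by (3) and Lemma 1.
- $h$ is continuous at every point of $\mathcal M$, by (A2).
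- $\int h\,d\nu\le0$ for every optimal $\nu$. Indeed, $W_N\le\ell+\frac{N-1}{N+1}W_{N-1}\circ f$ gives $\int W_N\,d\nu\le0$ by induction.

Every trajectory satisfies $S_n=h(x_0)-h(x_n)+\sum_{k<n}c_k$. Averaging over $n$,
$$C_K=h(x_0)+\sum_{k<K}\Big(1-\frac kK\Big)c_k-\frac1K\sum_{n=1}^Kh(x_n). \tag{7}$$
We claim that
$$C_K\ge h(x_0)-o(1)\qquad(K\to\infty). \tag{8}$$

Suppose instead that $C_K\le h(x_0)-\varepsilon$ for trajectories of unbounded length. By (7), the mean of $h(x_n)$ is at least $\varepsilon$, and $\sum(1-k/K)c_k\le D$. Since $c$ is bounded and nonnegative, splitting the sum at $K-\sqrt K$ gives $\sum_{k<K}c_k=O(\sqrt K)$.

Hence $S_K=o(K)$, and a limit $\nu$ of the empirical measures is optimal. The upper semicontinuous envelope of $h$ equals $h$ on $\mathcal M$. The portmanteau theorem therefore gives $\int h\,d\nu\ge\varepsilon$, a contradiction.

**Step 2: pointwise convergence.** Given $\varepsilon>0$, use (8) to fix $L$ with
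$$C_L\ge h(x_0)-\varepsilon\quad\text{for all trajectories.} \tag{9}$$
Put $\sigma_n=S_n-h(x_0)+\varepsilon\ge-2D$. Apply (9) from $x_j$ and use $S_j+h(x_j)\ge h(x_0)$. This gives $\sigma_{j+1}+\dots+\sigma_{j+L}\ge0$ for every $j\ge0$.

Let $(a_n)_{n\ge1}$ be nonnegative and finitely supported. Split the indices into blocks of length $L$. On each block, write $a_n$ as its minimum plus a nonnegative remainder. This yields
$$\sum_na_n\big(S_n-h(x_0)\big)\ge-\varepsilon\sum_na_n-2DL\sum_n|a_{n+1}-a_n|. \tag{10}$$

From now on let
$$a_n=w_{n-1}-w_n=\frac{2(N-n+1)}{N(N+1)}\quad(1\le n\le N),$$
and $a_n=0$ for $n>N$. This sequence has sum $1$ and variation $2/(N+1)$. By (2) and (10), $W_N\ge h-o(1)$ along the *full* sequence of horizons.

For any given $x$, we could have started Step 1 from a sequence realizing $\limsup_NW_N(x)$. So $W_N(x)$ converges for every $x$, and its limit is $h(x)$.

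**Step 3: uniform convergence.** Fix $\varepsilon>0$. By (A2), Step 2 and compactness of $\mathcal M$, there is an open $O\supset\mathcal M$ on which $|W_N-h|\le\varepsilon$ for all large $N$. Take $K$ from Lemma 3 with $b=2D+1$.

Follow the closed loop from $x$ with a large horizon $N'$. By (4),
$$S_j+W_{N'}(x_j)\le W_{N'}(x)+4DK/N'\qquad(j\le K).$$
Thus $S_K\le2D+1$, and $x_j\in O$ for some $j\le K$. By (3), for large $N$,
$$W_N(x)\le S_j+W_N(x_j)+\frac{4DK}N\le W_{N'}(x)+2\varepsilon+\frac{4DK}{N'}+\frac{4DK}N .$$
Let $N'\to\infty$. Since $\varepsilon$ is arbitrary, $W_N\le h+o(1)$.

**Step 4: optimal plans are nearly Cesàro-optimal.** Along an optimal plan of length $N$,
$$\ell(x_k,u_k)+W_{N-k-1}(x_{k+1})-W_{N-k}(x_k)=\frac{2\,W_{N-k-1}(x_{k+1})}{N-k+1}. \tag{11}$$
Summing gives
$$|S_n|\le2D+2D\log\frac{N+1}{N-n+1}\qquad(n\le N). \tag{12}$$

Fix $\kappa\in(0,1)$. Let $a_n'=\kappa/N$ for $n\le(1-\kappa)N$, and $a_n'=0$ otherwise. The sequence $a-a'$ is nonnegative and has variation $O(1/N)$. Applying (10) to it and using Step 3,
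$$\frac\kappa N\sum_{n\le(1-\kappa)N}\big(S_n-h(x_0)\big)\le W_N(x_0)-h(x_0)+o(1)=o(1).$$
By (12), the remaining indices contribute at most $O(\kappa\log(e/\kappa))+o(1)$ to $C_N-h(x_0)$. Let $N\to\infty$ and then $\kappa\to0$. We obtain
$$C_N\le h(x_0)+o(1)\quad\text{along optimal plans.} \tag{13}$$
Together with (8) and Step 3, this proves (a).

**Step 5: the closed loop.** Let $Q_N$ be the cost of a trajectory under the taper (1) with horizon $N$. By (2),
$$(N+1)Q_N-(N-1)Q_{N-1}=2C_N .$$
Apply this to an optimal plan of length $N-1$, extended by one step. By (12) and (13), this trajectory has $C_N\le h(x_0)+o(1)$. Since $W_N\le Q_N$,
$$(N+1)E=(N+1)W_N-(N-1)W_{N-1}\le2h+o(1).$$

Along the closed loop put
$$\Gamma_K=\sum_{t<K}c_t=S_K+h(x_K)-h(x_0),\qquad H_K=\sum_{t=1}^Kh(x_t).$$
Sum (4) with $\theta=o(1/N)$ and use (a). For some $\delta_1(N)\to0$ and all $K$,
$$0\le\Gamma_K\le\frac{2H_K}{N+1}+\delta_1(N)\Big(1+\frac KN\Big). \tag{14}$$

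Applying (7) and (9) to consecutive blocks of length $L$ gives $H_K\le\varepsilon K+L\Gamma_K+LD$. For $N\ge4L$, inserting this into (14) yields
$$\Gamma_K\le\frac{4\varepsilon K}N+\frac{4LD}N+2\delta_1(N)\Big(1+\frac KN\Big).$$
Since $\varepsilon$ is arbitrary and $L$ depends only on $\varepsilon$, this proves (b).

Inequality (14) also gives $-H_K/K\le\delta_1(N)(1+N/K)$. By (7), $C_K\le h(x_0)+\Gamma_K-H_K/K$. Combining these with (b) and (8), and enlarging $\delta$, proves (c).

**Step 6: stability.** Under the hypothesis of (d), $h$ and $c$ are continuous, so $\mathcal A$ is compact. By (b) with $K=1$, the closed loop has $c_t\le2\delta(N)$ at all times.

Suppose (d) fails. Then there are closed loops with $N_j\to\infty$ and times $t_j$ with $\operatorname{dist}(x_{t_j},\mathcal A)\ge\varepsilon$. After passing to a subsequence, one of two cases occurs.

- We have $t_j\to\infty$. Recentre at $t_j$ and pass to a limit. This gives a two-sided trajectory with $c\equiv0$ through a point outside $\mathcal A$.
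- The times $t_j$ are constant and the initial states approach $\mathcal A$. A limit trajectory has $c\equiv0$, starts in $\mathcal A$ and leaves it. Since it starts in $\mathcal A$, it extends backwards with $c\equiv0$.

Both cases contradict the definition of $\mathcal A$. ∎

**The assumptions of [9] imply (A1) and (A2).** Dissipativity with bounded storage bounds $V_n$ from below. Reaching the optimal orbit in bounded time bounds it from above. This gives (A1).

Strict dissipativity forces $\mathcal M$ to be the orbit. Local controllability joins any $x,x'$ near $y\in\mathcal M$ in a fixed number $m$ of steps, staying near the orbit. The cost $S_m$ of this connection tends to $0$ as $x,x'\to y$, because the storage function is continuous and the rotated cost vanishes on the orbit. By (3), $W_N(x)\le S_m+W_N(x')+4Dm/N$, which gives (A2).

## 6. Proof of Theorem 4

The first assertion holds because limits of empirical measures are stationary.

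Scale so that $|\ell|\le1$. Cover $\mathcal M$ by neighbourhoods $O_1,\dots,O_q$ from (A3), with connection times at most $m$. Put $O=\bigcup_i O_i$.

**Step 1: a lower bound.** A segment that starts and ends in the same $O_i$ can be closed into a periodic orbit. That orbit has nonnegative total cost, so the segment costs at least $-m$.

Take $K_0$ from Lemma 3 with $b=0$. A segment whose interior states avoid $O$ costs at least $-K_0$, as one sees by cutting it into blocks of length $K_0$.

Now split any trajectory as follows. Run to the first visit to $O$, say in $O_i$. Continue to the last visit to $O_i$, and repeat. This produces at most $q$ segments of the first kind and $q+1$ of the second. Hence $S_n\ge-D_0$ for a constant $D_0$.

**Step 2: an upper bound on $O$.** Each $O_i$ has mass $\alpha_i>0$ under the $X$-marginal of some optimal measure. Disintegrating this measure with respect to $x$ gives a stationary random trajectory with $\mathbb E S_n=0$.

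Since $S_n\ge-D_0$, for each $n$ some trajectory starting in $O_i$ has $S_n\le D_0/\alpha_i$. By Step 1, its earlier partial sums are at most $D_0/\alpha_i+D_0$. Its starting point can be reached from anywhere in $O_i$ in at most $m$ steps.

By (2), there is therefore an integer $D\ge D_0$ such that $W_n\le D$ for all $n$, both on $O$ and at every state that can reach $\mathcal M$ in at most $M$ steps.

**Step 3: an auxiliary system.** Add an isolated absorbing state $*$ of cost $0$. Allow an exit to $*$ from every state of $X$, at cost $G=3D+3$. Primes refer to this system.

It satisfies (A1) with $g=0$. Moreover $-D\le W_n'\le G$, $W_n'\le W_n$ and $W_n'(*)=0$. Take $K$ from Lemma 3, for the original system, with $b=2G+1$.

Consider an auxiliary trajectory starting in $X$, and numbers of the form $\omega_k=W'_{n_k}(x_k)$. Suppose that
$$\omega_0\le2D+1,\qquad\ell(x_k,u_k)+\omega_{k+1}-\omega_k\le1/K\quad(k<K). \tag{15}$$
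Then $S_k+\omega_k\le\omega_0+1$ for $k\le K$. This has three consequences:

1. No exit occurs, since an exit would give $S_k+\omega_k\ge G-D=2D+3$.
2. $\omega_k\le\omega_0+D+1$, since $S_k\ge-D$.
3. Some $x_j$ with $1\le j\le K$ lies in $O$, since $S_K\le2G+1$. At that time $\omega_j\le D$.

**Step 4: comparing the two systems.** Let $x\in X$ satisfy $W_N'(x)\le2D+1$, and let $N\ge n_*:=2GK+K$. Along an optimal auxiliary plan put $\omega_k=W'_{N-k}(x_k)$.

By (11), the one-step inequality in (15) holds whenever $N-k\ge2GK$. Applying Step 3 repeatedly, we see that the plan visits $O$, without having exited, at some time $j$ with $N-j<n_*$.

Replace the rest of the plan by an optimal plan of the original system. This raises the cost by at most
$$2Dw_j\le\theta_N:=2Dn_*^2/N^2 .$$
So the original problem is feasible at $x$, and its optimal plans are optimal for the auxiliary problem up to the error $\theta_N$.

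**Step 5: the closed loop.** Whenever $W_N'(x_t)\le2D+1$, Step 4, inequality (4) and Lemma 1 give
$$\ell(x_t,u_t)+W_N'(x_{t+1})-W_N'(x_t)\le\frac{4G}{N+1}+\theta_N. \tag{16}$$
For large $N$ the right side is at most $1/K$.

Initially $W_N'\le D$. By (16), the bound $S_t\ge-D$ and induction on $t$, we have $W_N'(x_t)\le2D+1$ for all $t\le K$. By Step 3, the closed loop visits $O$ within these steps, and there $W_N'\le D$ again.

Repeating this argument shows that the problem stays feasible and (16) holds for all $t$. Summing (16) gives the bound $C/N$.

Finally, $|W_N'-W_N|\le\theta_N$ on $O$. Stationary measures give no mass to exits, so $\mathcal M'=\mathcal M\cup\{*\}$. Thus (A2) passes to the auxiliary system. Since $\theta_N=o(1/N)$, Theorem 3(b) then gives loss $o(1/N)$. ∎

## 7. Two examples, and the limits of the results

**The closed loops of [1] are in general dominated.** Take $x^+=u$ on $X=U=[-1,1]$, with $x_0=0$ and terminal set $\{0\}$. Let $\ell_1=x^2+u^2$ and $\ell_2=(1-u)^2$.

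The standing assumptions of [1] hold, and both algorithms there give $\sum u_t^2<\infty$. Their mean cost is therefore always the endpoint $(0,1)$ of the front $\{(2a^2,(1-a)^2):0\le a\le1\}$.

Suppose $u\not\equiv0$, as happens when the first plan minimizes the second cost. For large $t_0$, put $u_t'=0$ for $t<t_0$ and $u_t'=|u_t|+1/t$ for $t\ge t_0$. This control is admissible and has a strictly smaller total first cost. For the second cost,
$$\sum_{t<T}\big[(1-u_t')^2-(1-u_t)^2\big]\to-\infty .$$
So the closed loop is dominated unless it ignores the second objective entirely.

**Memory is necessary.** Take two states. Staying costs $(1,0)$ in the first and $(0,1)$ in the second, and switching costs $(1,1)$. The front is the segment from $(1,0)$ to $(0,1)$.

No steady state or periodic orbit attains an interior point of this segment. A static feedback produces only the means $(1,0)$, $(0,1)$ and $(1,1)$. Theorem 1 approximates every point of the segment, using $p_t$ as memory.

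**Limits.** The results are nominal and, as in the cited theory, assume globally optimal or nearly optimal plans. Theorems 3 and 4 concern fixed cost weights. Theorem 1(b) gives transient near-efficiency, but does not let the user prescribe a point on a nonconvex front of transient costs.

An O(1/N) bound on the mean loss alone can also be obtained by executing whole $N$-step plans in open loop. That gives up the receding horizon and can incur a fixed loss at the end of every block, in contrast to Theorems 1(b) and 3. Finally, under an exponential steady-state turnpike, standard MPC can have exponentially small loss [5]. We do not claim this for the taper (1).
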